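\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Notation}
\newtheorem{oss}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fr}{\mathbf{e}}
\newcommand{\db}{\bar\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[Low degree approximation of real complete intersections]{A short proof of low degree approximation for random real complete intersections}
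\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A theorem of Ancona says that the real locus of a random complete intersection of large degree $d$ in a real projective manifold is very likely to be isotopic to one of lower degree. We give a short proof, based on H\"ormander's $\mathcal L^2$-estimate and a union bound. It needs neither Bergman kernel asymptotics nor the degree of the discriminant. It also gives a better estimate: for any smooth metrics of positive curvature, the degree can be lowered by a fixed proportion outside a set of measure $e^{-cd}$.
\end{abstract}
\maketitle

\section{Introduction}
This note gives a new proof of the main theorem of \cite{ancCI}, which compares a random real complete intersection with complete intersections of lower degree. We first describe the geometric setting and the random model, and then state the result.

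\subsection{Real complete intersections}
Let $X$ be a smooth complex projective variety of dimension $n\geq1$ with an anti-holomorphic involution $c_X$. We assume that the fixed locus $\R X$ is not empty, as otherwise there is nothing to prove. Let $L_1,\dots,L_m$ be ample real line bundles on $X$. Thus $c_X$ lifts to an anti-holomorphic, fiberwise antilinear involution of $L_i$, whose fixed locus is a real line bundle $\R L_i$ over $\R X$. We set
\[
E_d=L_1^{d}\oplus\dots\oplus L_m^{d}.
\]
The holomorphic sections of $E_d$ commuting with the involutions form a real vector space $\R H^0(X,E_d)$, of dimension $N_d=O(d^n)$. For such a section $s$, we write $Z_s$ for its zero locus and $\R Z_s=Z_s\cap\R X$. The pairs $(\R X,\R Z_s)$ and $(\R X,\R Z_{s'})$ are called \emph{isotopic} if an ambient isotopy of $\R X$ carries $\R Z_s$ onto $\R Z_{s'}$.

\subsection{Probability measure}
Fix on each $L_i$ a smooth Hermitian metric $h_i$, invariant under the involution, whose curvature form $\omega_i$ is positive. We give $\R H^0(X,E_d)$ the Euclidean norm and the Gaussian probability measure
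\[
\norm{s}^2=\sum_{i=1}^m\int_X\abs{s_i}^2_{h_i^d}\,\frac{\omega_i^n}{n!},
\qquad
\mu_d=\pi^{-N_d/2}e^{-\norm{s}^2}\,\mathrm{d}s .
\]
Under $\mu_d$, the components $s_1,\dots,s_m$ of $s$ are independent.

\begin{example}[Kostlan polynomials]
For $X=\P^n$ and $L_i=\mathcal O(1)$ with the Fubini--Study metric, $s$ is a system of $m$ independent Kostlan polynomials of degree $d$.
\end{example}

\subsection{Statements of the main results}
We prove the following form of the approximation theorem.

\begin{thm}\label{thm approx}
Let $X$ and $(L_1,h_1),\dots,(L_m,h_m)$ be as above. There exist $\alpha_0\in(0,1)$ and $c>0$ such that, for every large enough $d$, there is an open set $G_d\subset\R H^0(X,E_d)$ of measure
\[
\mu_d(G_d)\geq1-e^{-cd}
\]
with the following property. For every $s\in G_d$ and every integer $d'\in[\alpha_0d,d]$ of the same parity as $d$, there is a section $s'\in\R H^0(X,E_{d'})$, vanishing transversally along $\R X$, such that $(\R X,\R Z_s)$ and $(\R X,\R Z_{s'})$ are isotopic.

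If the real line bundles $\R L_1,\dots,\R L_m$ are trivial, then $d'$ may have either parity.
\end{thm}

The choices $d'=\lfloor\alpha d\rfloor$, with $\alpha_0<\alpha<1$, and $d'=d-k$, with $k$ fixed, give the two assertions of \cite[Theorem 1.2]{ancCI}; see Remark \ref{parity} about the parity. There, the probability of failure is $O(d^{-\infty})$ in the first case. In the second it is $O(e^{-c\sqrt d\log d})$, improved to $O(e^{-cd})$ for analytic metrics. Theorem \ref{thm approx} gives the exponential bound in both cases, for all smooth metrics.

The first result of this kind is due to Diatta and Lerario \cite{diatta}, for one Kostlan polynomial, and was extended to systems by Breiding, Keneshlou and Lerario \cite{breiding}. In that model one can go down to degrees of order $\sqrt{d\log d}$, a range that we do not consider. Hypersurfaces of a general $X$ were treated by Ancona in \cite{ancHyp}.

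\begin{oss}[Parity]\label{parity}
No parity condition is written in \cite[Theorem 1.2]{ancCI}, but the proof given there lowers the degree by even integers only, and the statement is false without such a condition. Indeed, take $X=\P^2$, $m=1$, $L_1=\mathcal O(1)$, $d$ even and $d'$ odd. Almost surely $\R Z_s$ is a disjoint union of ovals, so some non-contractible loop of $\R\P^2$ avoids it. A real form of odd degree, singular or not, vanishes somewhere on every non-contractible loop. So the probability that $s'$ exists is zero. This happens for infinitely many $d$ when $d'=d-k$ with $k$ odd, and also when $d'=\lfloor\alpha d\rfloor$ with $1/2<\alpha<1$. When $\lfloor\alpha d\rfloor$ or $d-k$ has the wrong parity, Theorem \ref{thm approx} applies to the integer just below it.
\end{oss}

As in the papers just quoted, the theorem implies that rich topology is rare. Let $b_*$ denote the sum of the Betti numbers with $\mathbf Z/2$-coefficients. The Smith--Thom inequality \cite{thom} states that $b_*(\R Z_s)\leq b_*(Z_s)$.

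\begin{thm}\label{thm rare}
Assume $m\leq n$, let $\alpha_0$ and $c$ be as in Theorem \ref{thm approx}, and let $0<\epsilon<1-\alpha_0^n$. Then, for $d$ large enough,
\[
\mu_d\big\{s\in\R H^0(X,E_d):\ b_*(\R Z_s)\geq(1-\epsilon)\,b_*(Z_s)\big\}\leq e^{-cd}.
\]
\end{thm}

This contains both parts of \cite[Theorem 1.4]{ancCI}. Exponential rarefaction was discovered by Gayet and Welschinger \cite{gwexp}, for nearly maximal curves on real surfaces.

\subsection{Idea of the proof of Theorem \ref{thm approx}}
We keep the general plan of \cite{diatta,ancHyp,ancCI}: we approximate $s$ in $\mathcal C^1(\R X)$, and we show that the error is unlikely to change the isotopy type. The idea of dividing by a sum of squares also comes from \cite{ancHyp}. In \cite{ancCI}, the first step uses partial and logarithmic Bergman kernels. The second uses the degree of the discriminant, the asymptotics of peak sections, and a bound for the volume of tubes around algebraic hypersurfaces.

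Here both steps follow from Proposition \ref{runge}: \emph{a holomorphic section of $L^d$ defined near a compact set is exponentially close, on that set, to a global section.}
\begin{itemize}
\item Applied on small balls, this shows that the $1$-jet of $s$ at a real point is a uniformly non-degenerate Gaussian vector. A singular real zero is a solution of $n+m$ equations in $n+m-1$ unknowns, so a union bound over a net shows that even an approximate solution is unlikely.
\item Applied on a neighborhood of $\R X$, it produces $s'$. We divide $s_i$ by $\tau_i^\ell$, where $\tau_i$ trivializes $L_i^2$ near $\R X$, and approximate the quotient by a global section. The division costs a factor $e^{C\ell}$, which is harmless if $\ell/d$ is small.
\end{itemize}

The techniques are classical. Correcting a cut-off section by H\"ormander's estimate is how peak sections are built in \cite{tian}, and in the real setting in \cite{gwsub}. Changing the weight to make the correction small is familiar from $\mathcal L^2$ proofs of Runge and Bernstein--Walsh type theorems, and from decay estimates for Bergman kernels (see for instance \cite[Section 2]{ross}). The union bound is a quantitative Bulinskaya lemma, in the spirit of Nazarov and Sodin \cite[Section 5]{ns}. Our contribution is to show that these tools suffice.

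\subsection{Organization of the paper}
Section \ref{sec runge} proves the approximation of local sections by global ones. We apply it to transversality in Section \ref{sec transv}, and to lowering the degree in Section \ref{sec lower}. Theorems \ref{thm approx} and \ref{thm rare} are deduced in Section \ref{sec proof}.

\section{Approximation of local sections by global ones}\label{sec runge}
In this section we recall two standard estimates and deduce Proposition \ref{runge} from them. The real structure plays no role yet.

\begin{conv}
From now on, $(L,h,\omega)$ stands for any one of the $(L_i,h_i,\omega_i)$. We denote by $\nabla$ the Chern connection of $L^d$ and by $\norm{\cdot}_U$ the $\mathcal L^2$-norm over an open set $U\subset X$, so that $\norm{\cdot}=\norm{\cdot}_X$. Derivatives are measured with a fixed Riemannian metric on $X$. The letter $C$ denotes positive constants, which may change from line to line. They never depend on $d$, nor on the section or the point under consideration.
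\end{conv}

\subsection{Two standard estimates}
The first is H\"ormander's theorem \cite{hor}, in the version for line bundles of \cite[Th\'eor\`eme 5.1]{dem}; see also \cite[Theorem 4.1]{cm}.

\begin{thm}[H\"ormander's estimate]\label{hormander}
Let $(X,\omega)$ be a compact K\"ahler manifold and $L$ a holomorphic line bundle with a smooth Hermitian metric $\tilde h$ of positive curvature. For every large enough $d$ and every smooth $\db$-closed $(0,1)$-form $g$ with values in $L^d$, there is a smooth section $v$ of $L^d$ such that
\[
\db v=g\qquad\text{and}\qquad\int_X\abs{v}^2_{\tilde h^d}\,\omega^n\leq\int_X\abs{g}^2_{\tilde h^d}\,\omega^n.
\]
\end{thm}

\begin{lemma}[Cauchy estimate]\label{cauchy}
Let $K$ be a compact subset of an open set $V\subset X$. For every $d\geq1$ and every holomorphic section $u$ of $L^d$ over $V$,
\[
\abs{u}+\abs{\nabla u}+\abs{\nabla^2u}\leq Cd^{n+2}\norm{u}_V\quad\text{on }K.
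\]
\end{lemma}
\begin{proof}
By compactness, we may assume that $V$ is relatively compact in a chart carrying a holomorphic frame $\fr$ of $L$. Write $\abs{\fr}=e^{-\varphi}$ and $u=f\fr^d$. Fix $r>0$ smaller than the distance from $K$ to $\partial V$. On the ball of radius $r/d$ around $x\in K$, the function $\varphi$ varies by at most $C/d$, so $\abs{\fr^d}$ varies by a bounded factor. Cauchy's inequalities on this ball give
$\abs{D^jf(x)}\,\abs{\fr^d(x)}\leq Cd^{n+j}\norm{u}_V$ for $j\leq2$. The connection form in the frame $\fr^d$ is $d$ times the fixed form $-2\partial\varphi$, and the lemma follows.
\end{proof}

\subsection{Exponential approximation}
\begin{prop}[Local sections are almost global]\label{runge}
Let $K$ be a compact subset of an open set $U\subset X$. There is $a>0$ such that, for every large enough $d$ and every square-integrable holomorphic section $u$ of $L^d$ over $U$, there is $\tilde u\in H^0(X,L^d)$ with
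\[
\norm{\tilde u}\leq C\norm{u}_U
\qquad\text{and}\qquad
\abs{u-\tilde u}+\abs{\nabla(u-\tilde u)}\leq e^{-ad}\norm{u}_U\quad\text{on }K.
\]
\end{prop}
\begin{proof}
Choose smooth functions $\theta,\chi:X\to[0,1]$ with support in $U$, such that $\theta=1$ on an open neighborhood $V$ of $K$ and $\chi=1$ near $\supp\theta$. Fix $\delta>0$ so small that the metric $\tilde h=he^{\delta\theta}$ still has positive curvature. Apply Theorem \ref{hormander} to $\tilde h$ and to $g=\db(\chi u)=u\,\db\chi$. Since $\theta=0$ on the support of $g$, the solution $v$ satisfies
\[
\int_X\abs{v}^2_{h^d}\,e^{\delta\theta d}\,\omega^n\leq\int_X\abs{u\,\db\chi}^2_{h^d}\,\omega^n\leq C\norm{u}_U^2.
\]
Hence $\norm{v}\leq C\norm{u}_U$ and $\norm{v}_V\leq Ce^{-\delta d/2}\norm{u}_U$. The section $\tilde u=\chi u-v$ is holomorphic on $X$, and $\norm{\tilde u}\leq C\norm{u}_U$. On $V$ the section $v=u-\tilde u$ is holomorphic, so Lemma \ref{cauchy} gives the second estimate with $a=\delta/3$.
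\end{proof}

\section{Transversality of random sections}\label{sec transv}
In this section we introduce a number $\eta(s)$ which tells how much $s$ can be perturbed without changing the isotopy type of $\R Z_s$. The main result, Proposition \ref{small ball}, is that $\eta(s)$ is rarely very small.

\subsection{The $1$-jet at a real point}
Over $\R X$ we have $L^d=\R L^d\otimes\C$. The Chern connection is invariant under the involution, so along $\R X$ it restricts to a metric connection on $\R L^d$. In a local unit frame of $\R L^d$, it is therefore the ordinary derivative. For $x\in\R X$ and a smooth section $s$ of $L^d$ or $E_d$, defined at least on a neighborhood of $x$ in $\R X$, we put
\[
j_xs=\big(s(x),\nabla s(x)|_{T_x\R X}\big).
\]
If $s$ is defined on all of $\R X$, we set $\norm{s}_{\mathcal C^1(\R X)}=\max_{x\in\R X}\abs{j_xs}$.

For $s\in H^0(X,L^d)$, let $\re s\in\R H^0(X,L^d)$ be the average of $s$ and its conjugate. Conjugation is an isometry, so
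\begin{equation}\label{real part}
\norm{\re s}\leq\norm{s},\qquad\text{and moreover}\qquad j_x(\re s)=\re(j_xs).
\end{equation}

\begin{lemma}[Non-degeneracy of the $1$-jet]\label{jets}
Let $s\in\R H^0(X,E_d)$ have law $\mu_d$. For $d$ large enough and every $x\in\R X$, the covariance of the Gaussian vector $j_xs\in(\R\oplus T^*_x\R X)\otimes(\R E_d)_x$ is at least $C^{-1}\mathrm{Id}$.
\end{lemma}
\begin{proof}
As the components of $s$ are independent, we may assume $E_d=L^d$. The variance of a linear form under $\mu_d$ is half its squared norm. So, given a real jet $\xi$ at $x$ of norm $1$, it is enough to find $t\in\R H^0(X,L^d)$ with $\norm{t}\leq C$ and $\langle j_xt,\xi\rangle\geq1/2$.

Every point of $X$ is the center of a coordinate ball $U$ with a holomorphic frame $\fr$ of $L$ for which $\varphi=-\log\abs{\fr}$ is convex. Indeed, multiplying any frame by the exponential of a holomorphic polynomial of degree at most $2$, we can reduce the Hessian of $\varphi$ at the center to its Hermitian part, which is positive definite; we then take $U$ small. Let $K\subset U$ be the closed ball of half the radius. Finitely many such $K$ cover $\R X$, so we may assume that $x$ lies in a fixed one.

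Let $A_x$ be a complex affine function whose real part is the first order Taylor polynomial of $\varphi$ at $x$, and set $\fr_x=e^{A_x}\fr$. By convexity, $\abs{\fr_x}=e^{\re A_x-\varphi}\leq1$ on $U$, with equality at $x$. In particular $\nabla\fr_x=\partial\log\abs{\fr_x}^2\otimes\fr_x$ vanishes at $x$. Since $T_xX=T_x\R X\otimes\C$, there is then a complex affine function $f$, bounded by $C$ on $U$, such that $u=f\fr_x^d$ satisfies $j_xu=\xi$. We have $\norm{u}_U\leq C$. By Proposition \ref{runge} and \eqref{real part}, the section $t=\re\tilde u$ satisfies $\norm{t}\leq C$ and $\abs{j_xt-\xi}\leq Ce^{-ad}\leq1/2$.
\end{proof}

\subsection{Quantitative transversality}
\begin{defn}
Let $s$ be a smooth section of $\R E_d$ over $\R X$. For $x\in\R X$ and a unit vector $\lambda\in(\R E_d)_x$, we set
\[
F_s(x,\lambda)=\big(s(x),\langle\lambda,\nabla s(x)\rangle\big)\in(\R E_d)_x\oplus T_x^*\R X,
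\qquad
\eta(s)=\min_{x,\lambda}\abs{F_s(x,\lambda)}.
\]
\end{defn}
Thus $s$ vanishes transversally along $\R X$ if and only if $\eta(s)>0$. Identifying $T_x^*\R X$ with $T_x^*\R X\otimes\lambda$, we see that $F_s(x,\lambda)$ is an orthogonal projection of $j_xs$.

\begin{lemma}[Stability]\label{stability}
Let $s$ and $t$ be smooth sections of $\R E_d$ with $\norm{s-t}_{\mathcal C^1(\R X)}<\eta(s)$. Then $t$ vanishes transversally, and the zero loci of $s$ and $t$ are isotopic in $\R X$.
\end{lemma}
\begin{proof}
For $r\in[0,1]$, the section $s_r=s+r(t-s)$ satisfies $\abs{F_{s_r}}\geq\eta(s)-\norm{s-t}_{\mathcal C^1(\R X)}>0$, so it vanishes transversally. Hence $W=\{(x,r):s_r(x)=0\}$ is a compact submanifold of $\R X\times[0,1]$ on which $r$ is a submersion. Lift $\partial/\partial r$ to a vector field on $\R X\times[0,1]$ tangent to $W$. Its flow is the required isotopy.
\end{proof}

\begin{prop}[Almost singular sections are rare]\label{small ball}
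There is $b>0$ such that, for $d$ large enough and every $\varepsilon\in(0,1]$,
\[
\mu_d\big\{s\in\R H^0(X,E_d):\ \eta(s)\leq\varepsilon\norm{s}\big\}\leq d^{\,b}\varepsilon .
\]
\end{prop}
\begin{proof}
Call this event $B$, and put $R=\sqrt{N_d}$ and $q=n+m-1$. The mean of $\norm{s}^2$ is $R^2/2$, so $\norm{s}\leq R$ with probability at least $1/2$. Since $B$ is a cone, it is independent of $\norm{s}$. Therefore
\[
\mu_d(B)\leq2\mu_d\big(B\cap\{\norm{s}\leq R\}\big).
\]

Cover $\R X$ by finitely many closed coordinate cubes $Q$, and choose unit frames of the $\R L_i$ on each of them. Then $F_s$ is given by maps $Q\times S^{m-1}\to\R^{q+1}$, whose domains have dimension $q$. In each domain, fix a net of mesh $\varepsilon d^{-n-2}$ with at most $C(d^{n+2}/\varepsilon)^q$ points.

If $\norm{s}\leq R$, these maps are $Cd^{n+2}R$-Lipschitz by Lemma \ref{cauchy}. If moreover $s\in B$, it follows that $\abs{F_s}\leq C\varepsilon R$ at some point of one of the nets. Now, at a fixed point, $F_s$ is a Gaussian vector of $\R^{q+1}$ with covariance at least $C^{-1}\mathrm{Id}$, by Lemma \ref{jets}. Its density is then at most $C$, so the inequality $\abs{F_s}\leq C\varepsilon R$ holds there with probability at most $C(\varepsilon R)^{q+1}$. Summing over the nets, we get
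\[
\mu_d(B)\leq C\Big(\frac{d^{n+2}}{\varepsilon}\Big)^{q}(\varepsilon R)^{q+1}=Cd^{(n+2)q}R^{q+1}\varepsilon .
\]
Since $R=O(d^{n/2})$, this proves the proposition.
\end{proof}

\section{Lowering the degree}\label{sec lower}
This section is deterministic. We trivialize $L^2$ near $\R X$, and use this to compare sections of different degrees.

\begin{lemma}[A frame along the real locus]\label{frame}
Let $k=2$, or let $k=1$ and assume that $\R L$ is trivial. Then $L^k$ has a holomorphic section $\tau$ on a neighborhood of $\R X$ which is real and nowhere zero on $\R X$.
\end{lemma}
\begin{proof}
Choose $r$ such that $L^r$ and $L^{r+1}$ are very ample. Let $(p_i)$ and $(q_j)$ be bases of $\R H^0(X,L^r)$ and $\R H^0(X,L^{r+1})$. The sections $\sigma=\sum p_i^2$ and $\sum q_j^2$ have no real zero. For $k=2$, take $\tau=\sigma^{-1}\sum q_j^2$.

For $k=1$, note that the sections $p_iq_j/\sigma$ of $L$ have no common zero on $\R X$. So a continuous nowhere zero section of $\R L$ can be written as $\sum f_{ij}\,p_iq_j/\sigma$, with continuous $f_{ij}:\R X\to\R$. The functions $p_ip_{i'}/\sigma$ separate the points of $\R X$, since $L^r$ is very ample. By the Stone--Weierstrass theorem, we may replace the $f_{ij}$ by real polynomials in these functions without creating a zero on $\R X$. The resulting sum is $\tau$.
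\end{proof}

\begin{prop}[Approximate division]\label{division}
Let $k$ and $\tau$ be as in Lemma \ref{frame}. There exist $\alpha_0\in(0,1)$ and $\gamma>0$ such that the following holds for $d$ large enough. For every integer $\ell\geq0$ with $d'=d-k\ell\geq\alpha_0d$ and every $s\in\R H^0(X,L^d)$, there is $s'\in\R H^0(X,L^{d'})$ such that
\[
\norm{s-\tau^\ell s'}_{\mathcal C^1(\R X)}\leq e^{-\gamma d}\norm{s}.
\]
\end{prop}
\begin{proof}
Fix an open neighborhood $U$ of $\R X$ and $M>0$ such that $\abs{\tau}$, $\abs{\tau}^{-1}$ and $\abs{\nabla\tau}$ are at most $e^M$ on $U$. Let $a$ be given by Proposition \ref{runge} for $K=\R X$ and this $U$. Choose $\alpha_0\in(0,1)$ so close to $1$ that
\[
2M(1-\alpha_0)-a\alpha_0\leq-a/2 .
\]
The quotient $u=s/\tau^\ell$ is a holomorphic section of $L^{d'}$ over $U$. It is real on $\R X$, and $\norm{u}_U\leq e^{M\ell}\norm{s}$. By Proposition \ref{runge} in degree $d'$ and by \eqref{real part}, the section $s'=\re\tilde u$ satisfies
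\[
\norm{u-s'}_{\mathcal C^1(\R X)}\leq e^{M\ell-ad'}\norm{s}.
\]
By the Leibniz rule, multiplication by $\tau^\ell$ increases the $\mathcal C^1(\R X)$-norm by a factor of at most $(1+\ell)e^{M\ell}$. Since $\ell\leq(1-\alpha_0)d$ and $d'\geq\alpha_0d$, we obtain
\[
\norm{s-\tau^\ell s'}_{\mathcal C^1(\R X)}\leq(1+\ell)e^{2M\ell-ad'}\norm{s}\leq(1+d)e^{-ad/2}\norm{s}.
\]
The result follows with $\gamma=a/3$.
\end{proof}

\section{Proof of the main results}\label{sec proof}
It remains to combine Propositions \ref{small ball} and \ref{division}.

\begin{proof}[Proof of Theorem \ref{thm approx}]
Put $k=1$ if all the $\R L_i$ are trivial, and $k=2$ otherwise. Let $\tau_i$ be the section of $L_i^k$ given by Lemma \ref{frame}. Take $\alpha_0$ and $\gamma$ for which Proposition \ref{division} holds for all of $L_1,\dots,L_m$, and consider the open set
\[
G_d=\big\{s\in\R H^0(X,E_d):\ \eta(s)>e^{-\gamma d}\norm{s}\big\}.
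\]
By Proposition \ref{small ball}, its complement has measure at most $d^{\,b}e^{-\gamma d}$. For $d$ large, this is at most $e^{-cd}$ with $c=\gamma/2$.

Let $s\in G_d$ and $d'=d-k\ell\in[\alpha_0d,d]$. Applying Proposition \ref{division} to each component of $s$, we find $s'\in\R H^0(X,E_{d'})$ such that the section $t=(\tau_1^\ell s_1',\dots,\tau_m^\ell s_m')$ of $\R E_d$ satisfies
\[
\norm{s-t}_{\mathcal C^1(\R X)}\leq e^{-\gamma d}\norm{s}<\eta(s).
\]
By Lemma \ref{stability}, $t$ vanishes transversally and its zero locus is isotopic to $\R Z_s$. The $\tau_i$ have no zero on $\R X$. So this zero locus is $\R Z_{s'}$, and $s'$ also vanishes transversally along $\R X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rare}]
For $d$ large, Bertini's theorem shows that almost every real section $s$ of $E_d$ vanishes transversally on all of $X$. For such $s$, the adjunction formula and the Lefschetz hyperplane theorem give $b_*(Z_s)=\mathrm vd^n+O(d^{n-1})$, where $\mathrm v>0$ depends only on $L_1,\dots,L_m$; see \cite[Proposition 2.2]{ancCI}.

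Take such an $s$ in $G_d$. Let $d'$ be the least integer of the parity of $d$ with $d'\geq\alpha_0d$, and let $s'$ be given by Theorem \ref{thm approx}. By Lemma \ref{stability}, we may perturb $s'$ so that it vanishes transversally on $X$, without changing the isotopy type of $\R Z_{s'}$. The Smith--Thom inequality then gives
\[
b_*(\R Z_s)=b_*(\R Z_{s'})\leq b_*(Z_{s'})=\big(\alpha_0^n+O(1/d)\big)\,b_*(Z_s)<(1-\epsilon)\,b_*(Z_s)
\]
for $d$ large. Up to a null set, the event in the statement is thus disjoint from $G_d$.
\end{proof}

\end{document}
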